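\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The spectral fourth moment of Hecke--Maa\ss{} cusp forms]{A short proof of the spectral fourth moment bound for Hecke--Maa\ss{} cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Assing and Humphries on the fourth moment of Hecke--Maa\ss{} cusp forms at a Heegner point. In place of Waldspurger's formula, the approximate functional equation, and the spectral large sieve, we apply Bessel's inequality to a derivative of a Gaussian theta series. The argument uses no property of the point, so it also proves Chamizo's conjecture at every point of the upper half plane.
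\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

Fix a level $q\in\mathbb{N}$ and a point $z_0=x_0+iy_0\in\Hb$. We denote by $\mathcal{B}(q)$ any orthonormal basis of $L^2_{\mathrm{cusp}}(\Gamma_0(q)\backslash\Hb)$ made up of Hecke--Maa\ss{} cusp forms, that is, of joint eigenfunctions of the Laplacian and of the Hecke operators $T_m$ with $(m,q)=1$. The Laplace eigenvalue of $\varphi\in\mathcal{B}(q)$ is written as $\frac14+t_\varphi^2$. Inner products are taken with respect to $d\mu(z)=y^{-2}\,dx\,dy$; passing to the probability measure would only change the implied constants.

About $T^2$ elements of $\mathcal{B}(q)$ satisfy $T\le t_\varphi\le 2T$, and each of them is expected to be $O(T^\epsilon)$ at $z_0$. Chamizo \cite[Conjecture~1.1]{Ch} conjectured the corresponding bound for the fourth moment. Assing and Humphries \cite[Theorem~1.2]{AH} recently confirmed this when $z_0$ is a Heegner point. We give a simpler proof, which needs no hypothesis on $z_0$.

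\begin{theorem}\label{thm:main}
For every $q\in\mathbb{N}$, $z_0\in\Hb$, $T\ge1$, and $\epsilon>0$,
\[\sum_{\substack{\varphi\in\mathcal{B}(q)\\ T\le t_\varphi\le 2T}}|\varphi(z_0)|^4\ll_{q,z_0,\epsilon}T^{2+\epsilon}.\]
If $z_0$ is a Heegner point of discriminant $D$ and level $q$, the implied constant may be taken to depend only on $q$, $D$, and $\epsilon$.
\end{theorem}

The second assertion, which is the theorem of Assing and Humphries, follows from the first because $\Gamma_0(q)\backslash\Hb$ contains only finitely many Heegner points of discriminant $D$.

\subsection{The method}

The proof in \cite{AH} bounds $|\varphi(z_0)|^2$ by central values of Rankin--Selberg $L$-functions, using Waldspurger's formula and estimates for local toric integrals. It then treats the second moment of these values with an approximate functional equation and the spectral large sieve. It also relies on newform theory and on the bound of Hoffstein and Lockhart. We retain only these last two inputs. Everything else is derived below from textbook facts.

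Unfolding shows that the inner product of a newform $f$ with a certain theta series $\Theta$ has size roughly $e^{-\pi t_f/2}|f(z_0)|^2$. Bessel's inequality for $\Theta$ therefore bounds a fourth moment, but with the useless weight $e^{-\pi t_f}$. If we first raise $\Theta$ to weight $2n$, the term belonging to $f$ is multiplied by
\begin{equation}\label{eq:omega}
\omega_n(t_f)=\prod_{j=1}^n\frac{(j-\frac12)^2+t_f^2}{j^2}.
\end{equation}
For $n\asymp T^2$, this is about $T^{-2}e^{\pi t_f}$ by Euler's product for the hyperbolic cosine. On the other side of the inequality, raising the weight merely inserts Laguerre polynomials into the Fourier expansion of $\Theta$, and this costs only $n^{\epsilon}$.

\begin{rem}
The series $\Theta$ is a form of Shimizu's kernel \cite{Sh}, and Lemmas~\ref{lem:poisson} and~\ref{lem:period} are versions of its standard properties. Bounding fourth moments by norms of such kernels is the method of Khayutin, Nelson, and Steiner \cite{KS,KNS,St}. Our counting argument, in which the trace is split off and the divisor bound is applied, is also theirs; see \cite[Section~9]{KS} and \cite[Lemma~3.6]{KNS}. The closest work is \cite{St}, where the exponential weight is removed by a kernel of weight zero. This leads to a harder counting problem, which is left there as a conjecture. Steiner also suggests, in connection with short spectral windows, that non-spherical kernels might simplify the analysis. We bypass his counting conjecture rather than prove it, and we claim no uniformity in $q$.
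\end{rem}

\begin{rem}
Recovering the exact exponential decay of spectral coefficients is a familiar problem for products of two automorphic forms \cite{Go,Sa,BR}. In that setting, the combination of raising operators with Parseval's identity underlies the sum rules of Kravchuk, Maz\'a\v{c}, and Pal \cite{KMP}; see also \cite[Proposition~1.2]{Ad}. Our use of \eqref{eq:omega} was prompted by these works.
\end{rem}

\section{Preliminaries}

From now on, $0<\epsilon\le\frac12$, and implied constants depend at most on $q$, $z_0$, and $\epsilon$. We write $\Gamma=\Gamma_0(q)$, $z=x+iy$, and $e(z)=e^{2\pi iz}$.

\subsection{Hecke--Maa\ss{} newforms}

Let $\mathcal{B}^*(q)$ be an orthonormal basis of the new space of level $q$ consisting of real-valued newforms. Each $f\in\mathcal{B}^*(q)$ has an expansion
\begin{equation}\label{eq:fourier}
f(z)=\rho_f\sqrt{y}\sum_{m\ne0}\lambda_f(m)K_{it_f}(2\pi|m|y)e(mx)
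\end{equation}
with $\lambda_f(1)=1$. It is even or odd, so that $f(-\bar z)=\lambda_f(-1)f(z)$ and $\lambda_f(-m)=\lambda_f(-1)\lambda_f(m)$. Put
\[M=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Mat_2(\Z)\colon q\mid c,\ (a,q)=1\right\},\qquad M_m=\{\gamma\in M\colon\det\gamma=m\}.\]
A newform is an eigenfunction of every Hecke operator (see \cite[Section~6]{DFI}), which means that
\begin{equation}\label{eq:hecke}
\sum_{\gamma\in\Gamma\backslash M_m}f(\gamma z)=\sqrt{m}\,\lambda_f(m)f(z)\quad\text{for all }m\ge1.
\end{equation}
The theorem of Hoffstein and Lockhart \cite{HL} gives
\begin{equation}\label{eq:HL}
|\rho_f|^2\ll t_f^{\epsilon}\cosh(\pi t_f)\quad\text{for }t_f\ge1.
\end{equation}

By newform theory, each $\varphi\in\mathcal{B}(q)$ lies in the span of the functions $f(dz)$, $d\mid q/q'$, for some $q'\mid q$ and $f\in\mathcal{B}^*(q')$. This span has dimension $O_q(1)$, and it has an orthonormal basis whose members are linear combinations of the $f(dz)$ with coefficients $O_q(1)$; see \cite[Section~5]{BM}. Consequently,
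\begin{equation}\label{eq:old}
\sum_{\substack{\varphi\in\mathcal{B}(q)\\ T\le t_\varphi\le 2T}}|\varphi(z_0)|^4\ll\sum_{dq'\mid q}\ \sum_{\substack{f\in\mathcal{B}^*(q')\\ T\le t_f\le 2T}}|f(dz_0)|^4.
\end{equation}

\subsection{Raising operators}

Let $R_j=2iy\frac{\partial}{\partial z}+j$ be the Maa\ss{} operator from weight $2j$ to weight $2j+2$, and set $\mathcal{R}_n=\frac{1}{n!}R_{n-1}\cdots R_1R_0$. We need two standard properties; see \cite[Section~4]{DFI}. First,
\[\mathcal{R}_n(F\circ\sigma)(z)=\left(\frac{c\bar z+d}{cz+d}\right)^n(\mathcal{R}_nF)(\sigma z)\quad\text{for }\sigma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\mathbb{R}).\]
Second, if $R_j^*$ is the formal adjoint of $R_j$ and $f\in\mathcal{B}^*(q)$, then $R_j^*R_j$ multiplies $\mathcal{R}_jf$ by $(j+\frac12)^2+t_f^2$. Since $\mathcal{R}_jf$ decays exponentially at the cusps, integration by parts gives
\begin{equation}\label{eq:adjoint}
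\langle\mathcal{R}_nF,\mathcal{R}_nf\rangle=\omega_n(t_f)\langle F,f\rangle
\end{equation}
for every smooth $\Gamma$-invariant $F$ such that each $\mathcal{R}_jF$ grows at most polynomially at the cusps. In particular, the functions $\omega_n(t_f)^{-1/2}\mathcal{R}_nf$ are orthonormal.

\begin{lemma}\label{lem:omega}
For $n\ge1$ and real $t$, we have $\omega_n(t)\ge\frac{1}{4n}e^{-t^2/n}\cosh(\pi t)$.
\end{lemma}

\begin{proof}
The inequality $(j-\frac12)^2\ge j(j-1)$ yields
\[\prod_{j\le n}\frac{(j-\frac12)^2}{j^2}\ge\frac1{4n}\qquad\text{and}\qquad\prod_{j>n}\left(1+\frac{t^2}{(j-\frac12)^2}\right)\le e^{t^2/n}.\]
Now use $\cosh(\pi t)=\prod_{j\ge1}(1+t^2/(j-\frac12)^2)$.
\end{proof}

The Laguerre polynomials are determined by $L_0=1$ and
\[(j+1)L_{j+1}(u)=uL_j'(u)+(j+1-u)L_j(u).\]
They satisfy
\begin{equation}\label{eq:laguerre}
\int_0^\infty L_n(u)^2e^{-u}\,du=1,\qquad\int_0^\infty uL_n(u)^2e^{-u}\,du=2n+1,
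\end{equation}
and $|L_n(u)|\le e^{u/2}$ for $u\ge0$; see \cite[Section~5.1 and (7.21.3)]{Sz}. For real $P$ and $Q$, the operator $2iy\frac{\partial}{\partial z}$ annihilates $e(-Q\bar z)$, multiplies $e(Pz)$ by $-4\pi Py$, and acts as $y\frac{d}{dy}$ on functions of $y$. The recurrence thus shows by induction that
\begin{equation}\label{eq:raise}
\mathcal{R}_n\big(y\,e(Pz-Q\bar z)\big)=yL_n(4\pi Py)\,e(Pz-Q\bar z).
\end{equation}

\subsection{The theta series}

We identify $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Mat_2(\mathbb{R})$ with the pair $(\xi,\eta)=(az_0+b,cz_0+d)\in\mathbb{C}^2$. Then $\det\gamma$ equals $[\xi,\eta]\coloneqq\Im(\xi\bar\eta)/y_0$. The quadratic forms
\[P(\gamma)=\frac{|\xi-\bar z_0\eta|^2}{4y_0^2},\qquad Q(\gamma)=\frac{|\xi-z_0\eta|^2}{4y_0^2}\]
satisfy
\begin{equation}\label{eq:PQ}
P(\gamma)-Q(\gamma)=\det\gamma,\qquad 2\big(P(\gamma)+Q(\gamma)\big)=\frac{|\xi-x_0\eta|^2}{y_0^2}+|\eta|^2.
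\end{equation}
In particular, $P+Q$ is positive definite. We also put
\[N(\gamma,z)=\frac{|\xi-z\eta|^2+|\xi-\bar z\eta|^2}{2y}=\frac{|\xi-x\eta|^2}{y}+y|\eta|^2.\]
The first expression shows that $N(\sigma\gamma,\sigma z)=N(\gamma,z)$ for $\sigma\in\SL_2(\mathbb{R})$. As $\Gamma M=M$, the series
\[\Theta(z)=\sum_{\gamma\in M}e(x_0\det\gamma)\,e^{-\pi N(\gamma,z)}\]
is $\Gamma$-invariant. Its expansions at the cusps are indexed by the lattice $\mathcal{L}=q^{-1}\Mat_2(\Z)$.

\begin{lemma}\label{lem:poisson}
For each $\sigma\in\SL_2(\Z)$, there are coefficients $C_\sigma(\gamma)\ll1$ such that
\[\Theta(\sigma z)=y\sum_{\gamma\in\mathcal{L}}C_\sigma(\gamma)\,e\big(P(\gamma)z-Q(\gamma)\bar z\big).\]
\end{lemma}

\begin{proof}
The lattice $\Lambda=\Z z_0+\Z$ has covolume $y_0$ and is self-dual for $[\cdot,\cdot]$. Replacing $z$ by $\sigma z$ in $\Theta$ amounts to replacing $M$ by $\sigma^{-1}M$, which is a union of residue classes of $\Mat_2(\Z)$ modulo $q$. For fixed $\eta\in\Lambda$, the variable $\xi$ therefore runs over at most $q^2$ cosets $\xi_0+q\Lambda$. On each of them, Poisson summation gives
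\begin{multline*}
\sum_{\xi\in\xi_0+q\Lambda}e(x_0[\xi,\eta])\,e^{-\pi|\xi-x\eta|^2/y}\\
=\frac{y}{q^2y_0}\sum_{\zeta\in q^{-1}\Lambda}e([\xi_0,\zeta])\,e(x[\zeta,\eta])\,e^{-\pi y|\zeta-x_0\eta|^2/y_0^2}.
\end{multline*}
We multiply by $e^{-\pi y|\eta|^2}$, sum over $\xi_0$ and $\eta$, and apply \eqref{eq:PQ} to the matrix in $\mathcal{L}$ that corresponds to $(\zeta,\eta)$.
\end{proof}

\begin{lemma}\label{lem:period}
For $f\in\mathcal{B}^*(q)$, we have $\langle\Theta,f\rangle=4f(z_0)^2/(y_0\rho_f)$.
\end{lemma}

\begin{proof}
The sum of $e^{-\pi N(\gamma,z)}$ over all $\gamma\in\Mat_2(\Z)$ is $\SL_2(\Z)$-invariant and is $O(y)$ for $y\ge\frac12$. We may thus integrate term by term, obtaining
\[\langle\Theta,f\rangle=\sum_{m\in\Z}e(mx_0)J_m,\qquad J_m=\int_{\Gamma\backslash\Hb}\sum_{\gamma\in M_m}e^{-\pi N(\gamma,z)}f(z)\,d\mu(z).\]

Let $m>0$. For $\gamma\in M_m$, the point $\gamma z_0=\xi/\eta$ has imaginary part $my_0/|\eta|^2$, so $N(\gamma,z)=2my_0\cosh\dist(z,\gamma z_0)$, where $\dist$ is the hyperbolic distance. A radial kernel acts on Laplace eigenfunctions by a scalar that depends only on the eigenvalue \cite[Section~1.8]{Iw}. Testing on $y^{1/2+it}$ at the point $i$, we find that for $e^{-2\pi Y\cosh\dist}$ this scalar is
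\[\int_0^\infty\int_{-\infty}^\infty e^{-\pi Y(x^2+y^2+1)/y}\,y^{\frac12+it}\,\frac{dx\,dy}{y^2}=\frac{2K_{it}(2\pi Y)}{\sqrt{Y}}.\]
Unfolding, which introduces a factor $2$ because $-1\in\Gamma$, and using \eqref{eq:hecke}, we arrive at
\begin{equation}\label{eq:Jm}
J_m=4y_0^{-1/2}\lambda_f(m)K_{it_f}(2\pi|m|y_0)f(z_0).
\end{equation}
The substitution $(\xi,\eta,z)\mapsto(-\xi,\eta,-\bar z)$ preserves $N$ and exchanges $M_m$ and $M_{-m}$. Hence $J_{-m}=\lambda_f(-1)J_m$, and \eqref{eq:Jm} holds for all $m\ne0$.

Finally, $J_0=0$. Indeed, the zero matrix, if present, contributes $\int f\,d\mu=0$. Any other $\gamma\in M_0$ is of the form $\sigma\gamma_0$, where $\sigma\in\SL_2(\Z)$ and $\gamma_0$ corresponds to a pair $(\xi,0)$ with $\xi\neq0$. The stabiliser of $\gamma$ in $\Gamma$ is $\sigma\begin{psmallmatrix}1&h\Z\\0&1\end{psmallmatrix}\sigma^{-1}$, with $h$ the width of the cusp $\sigma\infty$. Since $f$ is cuspidal, the orbit $\Gamma\gamma$ contributes
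\[2\int_0^\infty e^{-\pi|\xi|^2/y}\int_0^hf(\sigma z)\,dx\,\frac{dy}{y^2}=0.\]
The lemma follows on comparing \eqref{eq:Jm} with \eqref{eq:fourier}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $n=\lceil T^2\rceil$. For $\gamma\in\mathcal{L}$, we define
\[\psi_\gamma(y)=L_n(4\pi P(\gamma)y)\,e^{-2\pi(P(\gamma)+Q(\gamma))y},\qquad w(\gamma)=\frac{e^{-Q(\gamma)}}{(1+P(\gamma))^{\frac12+\epsilon}}.\]
By Lemma~\ref{lem:poisson} and \eqref{eq:raise}, we have for each $\sigma\in\SL_2(\Z)$ that
\begin{equation}\label{eq:expansion}
\mathcal{R}_n(\Theta\circ\sigma)(z)=C_\sigma(0)y+y\sum_{0\ne\gamma\in\mathcal{L}}C_\sigma(\gamma)\psi_\gamma(y)e(x\det\gamma).
\end{equation}
Two elementary estimates, proved at the end of this section, control the sum on the right. Note that the second does not involve $T$.

\begin{prop}\label{prop:integral}
For $0\ne\gamma\in\mathcal{L}$, we have $\int_{1/2}^\infty\psi_\gamma(y)^2\,dy\ll n^{2\epsilon}w(\gamma)^2$.
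\end{prop}

\begin{prop}\label{prop:count}
The sum of $w(\gamma)w(\gamma')$ over all $\gamma,\gamma'\in\mathcal{L}$ with $\det\gamma=\det\gamma'$ converges.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $q$ and $z_0$ are arbitrary, \eqref{eq:old} allows us to replace $\mathcal{B}(q)$ by $\mathcal{B}^*(q)$.

The horoballs $\sigma\{y>1\}$ project to disjoint neighbourhoods of the cusps of $\Gamma\backslash\Hb$, and $C_\sigma(0)=\lim_{y\to\infty}\Theta(\sigma z)/y$ depends only on the cusp. Let $H$ be the function of weight $2n$ obtained from $\mathcal{R}_n\Theta$ by deleting the term $C_\sigma(0)y$ from \eqref{eq:expansion} in each of these neighbourhoods. The deleted terms do not depend on $x$, so they are orthogonal to the cusp forms $\mathcal{R}_nf$. Hence $\langle H,\mathcal{R}_nf\rangle=\omega_n(t_f)\langle\Theta,f\rangle$ by \eqref{eq:adjoint}, and Bessel's inequality gives
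\begin{equation}\label{eq:bessel}
\sum_{f\in\mathcal{B}^*(q)}\omega_n(t_f)|\langle\Theta,f\rangle|^2\le\|H\|^2.
\end{equation}

The images of the strip $|x|\le\frac{q^2}{2}$, $y\ge\frac12$ under representatives $\sigma$ of $\Gamma\backslash\SL_2(\Z)$ cover $\Gamma\backslash\Hb$. The terms $C_\sigma(0)y$ survive only for $y\le1$, where they contribute $O(1)$. Therefore
\[\|H\|^2\ll1+\sum_\sigma\int_{1/2}^\infty\int_{-q^2/2}^{q^2/2}\Big|\sum_{0\ne\gamma\in\mathcal{L}}C_\sigma(\gamma)\psi_\gamma(y)e(x\det\gamma)\Big|^2\,dx\,dy.\]
(More precisely, we integrate over the translates of the standard fundamental domain, insert \eqref{eq:expansion}, and then enlarge that domain to the strip.) As $\det\gamma\in q^{-2}\Z$, the integral over $x$ picks out pairs of matrices with equal determinant. The Cauchy--Schwarz inequality in $y$ and the two propositions now show that
\begin{equation}\label{eq:norm}
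\|H\|^2\ll1+n^{2\epsilon}\sum_{\substack{\gamma,\gamma'\in\mathcal{L}\\ \det\gamma=\det\gamma'}}w(\gamma)w(\gamma')\ll T^{4\epsilon}.
\end{equation}

On the other hand, for $T\le t_f\le2T$, Lemma~\ref{lem:period}, \eqref{eq:HL}, and Lemma~\ref{lem:omega} yield
\[|f(z_0)|^4\ll T^\epsilon\cosh(\pi t_f)|\langle\Theta,f\rangle|^2\ll T^{2+\epsilon}\omega_n(t_f)|\langle\Theta,f\rangle|^2.\]
By \eqref{eq:bessel} and \eqref{eq:norm}, the sum over these $f$ is $O(T^{2+5\epsilon})$. As $\epsilon$ may be taken arbitrarily small, the theorem follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:integral}}

We abbreviate $P=P(\gamma)$ and $Q=Q(\gamma)$.

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
Since $\gamma$ is a nonzero point of a fixed lattice, \eqref{eq:PQ} shows that $\max\{P,Q\}\gg1$. Suppose first that $P\ge Q$. By \eqref{eq:laguerre} and H\"older's inequality, $\int_0^\infty u^{2\epsilon}L_n(u)^2e^{-u}\,du\le(2n+1)^{2\epsilon}$. Thus
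\[\int_{1/2}^\infty\psi_\gamma(y)^2\,dy\le e^{-2\pi Q}\int_0^\infty(2y)^{2\epsilon}L_n(4\pi Py)^2e^{-4\pi Py}\,dy\ll\frac{n^{2\epsilon}e^{-2\pi Q}}{P^{1+2\epsilon}},\]
which suffices because $P\gg1$. If instead $Q>P$, then $Q\gg1$, and the bound $|L_n(u)|\le e^{u/2}$ gives
\[\int_{1/2}^\infty\psi_\gamma(y)^2\,dy\le\int_{1/2}^\infty e^{-4\pi Qy}\,dy\ll e^{-2\pi Q}\le e^{-2Q-4P}\ll w(\gamma)^2.\qedhere\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}

We write $\gamma\in\mathcal{L}$ as $sI+v$, where $s\in\frac1{2q}\Z$ and $v=\begin{psmallmatrix}a&b\\c&-a\end{psmallmatrix}$ has entries in $\frac1{2q}\Z$. To $v$ we attach
\[\ell=\frac{2ax_0+b-c|z_0|^2}{2y_0}\in\mathbb{R},\qquad\beta=\frac{2az_0+b-cz_0^2}{2y_0}\in\mathbb{C}.\]
The pair $(\xi,\eta)$ corresponding to $\gamma$ satisfies $\xi-\bar z_0\eta=2y_0(\ell+is)$ and $\xi-z_0\eta=2y_0\beta$. Hence
\[P(\gamma)=s^2+\ell^2,\quad Q(\gamma)=|\beta|^2,\quad\det\gamma=s^2+\det v,\quad\det v=\ell^2-|\beta|^2.\]
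The linear map $v\mapsto(\ell,\beta)$ is injective on real traceless matrices, since $P+Q$ is definite. So $(\ell,\beta)$ runs over a fixed lattice in $\mathbb{R}\times\mathbb{C}$, which has $O(1)$ points in any unit cube.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
In these coordinates, the condition $\det\gamma=\det\gamma'$ reads
\[(s-s')(s+s')=\det v'-\det v.\]
If the right-hand side is nonzero, we multiply through by $4q^2$ and apply the divisor bound. For given $v$ and $v'$, this leaves $O((1+|\det v|)^{\epsilon/2}(1+|\det v'|)^{\epsilon/2})$ possibilities for $(s,s')$. Since $1+|\det v|\le(1+\ell^2)(1+|\beta|^2)$, such pairs contribute
\[\ll\left(\sum_v\frac{(1+|\beta|^2)^{\epsilon/2}e^{-|\beta|^2}}{(1+\ell^2)^{(1+\epsilon)/2}}\right)^2<\infty.\]

If $\det v=\det v'$, then $s'=\pm s$ and $(|\ell|-|\ell'|)^2\le|\ell^2-\ell'^2|\le|\beta|^2+|\beta'|^2$. By symmetry, we may assume that $P(\gamma)\le P(\gamma')$, in which case
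\[w(\gamma)w(\gamma')\le\frac{e^{-\frac12|\beta|^2}}{(1+s^2+\ell^2)^{1+2\epsilon}}\cdot e^{-\frac12|\beta'|^2-\frac12(|\ell|-|\ell'|)^2}.\]
The sum of the second factor over $v'$ is $O(1)$, uniformly in $\ell$, and the sum of the first factor over $s$ and $v$ converges.
\end{proof}

\end{document}
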